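\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gauss}{\mathcal{N}_\sigma}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\GWp}{\mathsf{W}_p^{(\sigma)}}
\newcommand{\Gds}{\mathsf{d}_p^{(\sigma)}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\title{Smooth $p$-Wasserstein Distance:\\ A Short Proof of the Parametric Rate and the Sobolev Limit Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wasserstein distances are hard to estimate in high dimensions, and convolving both measures with a Gaussian is a known remedy. Nietert, Goldfeld, and Kato (2021) proved that the resulting distance $\GWp$ between a sufficiently sub-Gaussian law and its empirical distribution decays as $n^{-1/2}$ in every dimension. They did so by bounding $\GWp$ with a smooth Sobolev distance $\Gds$ and finding the limit distribution of the latter. We give a short proof of the bound, the limit distribution, and the rate, for all $p>1$, under the same hypotheses and with the same constant in the bound. The idea is to split the Gaussian kernel into two equal halves. One half turns the Sobolev constraint into a pointwise estimate, and the other is a feature map into $L^2(\R^d)$. The limit theorem is then the central limit theorem in Hilbert space, whatever the value of $p$. The bound on $\GWp$ follows by testing against a single Kantorovich potential. No entropy estimate, Poincar\'e inequality, or dynamic formulation of transport is needed.
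\end{abstract}

\section{Introduction}

The $p$-Wasserstein distance $\Wp$ compares two probability distributions through the least cost of transporting one onto the other \citep{villani2009,santambrogio2015}. It is a standard loss in statistics and machine learning, where the distributions are usually known only through samples.

Sampling is expensive for this loss. If $\hat\mu_n$ is the empirical distribution of $n$ independent draws from a law $\mu$ on $\R^d$, then $\Wp(\hat\mu_n,\mu)$ is typically of order $n^{-1/d}$ once $d>2p$ \citep{fournier2015}.

\subsection{Smooth Wasserstein Distances}

The smooth distance $\GWp(\mu,\nu)=\Wp(\mu*\Gauss,\nu*\Gauss)$, with $\Gauss=\mathcal N(0,\sigma^2\mathrm I)$, removes the dimension from the exponent. Rates of order $n^{-1/2}$ were obtained for $p=1,2$ by \citet{goldfeld2020conv}, and a limit distribution for $p=1$ by \citet{goldfeld2020asym}.

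\citet{nietert2021} treated all $p>1$. They bounded $\GWp$ by a smooth Sobolev integral probability metric (IPM) $\Gds$, found the limit distribution of $\sqrt n\,\Gds(\hat\mu_n,\mu)$, and deduced that $\E[\GWp(\hat\mu_n,\mu)]=O(n^{-1/2})$. These are Theorem~1, Theorem~3, and Corollary~2 of their paper. The bound is drawn from the dynamic transport theory of \citet{dolbeault2009}. For the limit distribution, they combine the Gaussian $L^q$ Poincar\'e inequality with Hermite polynomial estimates to control derivatives up to order $\lfloor d/2\rfloor+1$. They then cover $\R^d$ by small balls, shell by shell, and add up entropy-based bounds for smooth function classes using a theorem of \citet{vaart1996}.

\subsection{Contributions}

We reprove these three results in full, using no lemma from \citet{nietert2021}. Apart from basic real analysis, we quote two textbook theorems: Kantorovich duality and the central limit theorem (CLT) in Hilbert space.

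We first treat the comparison of $\GWp$ with $\Gds$. An optimal potential $f$ from $\rho_0$ to $\rho_1$ satisfies $\Wp^p\le\int f\dd(\rho_0-\rho_1)$, and its gradient has $L^q(\rho_0)$ norm at most $p\Wp^{p-1}$, where $q$ is conjugate to $p$. Dividing gives the comparison, without a path of measures or a differential equation.

We then turn to the empirical process. The norm behind $\Gds$ is Hilbertian only for $p=2$. We show that its smoothed test functions nevertheless have the form $\text{constant}+\langle h,\Phi_x\rangle$, with $h$ in a ball of $L^2(\R^d)$ and an explicit feature map $\Phi$. The proof is H\"older's inequality and one completed square, used twice. It is the same for all $p$ and $d$, and involves only first derivatives. The limit distribution and the rate then follow from the CLT and the variance of a sum. As a by-product we get an explicit second-moment bound for every $n$.

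\subsection{Related Approaches}

Hilbert space proofs are known for $p=2$. \citet{nietert2021} identified $\mathsf d_2^{(\sigma)}$ as a maximum mean discrepancy. \citet[Remark~5.1]{gknr2024}, in their limit theory for $\GWp$ itself, give an alternative proof for $p=2$ by the Hilbert space CLT. \citet{gkrs2022} use that route for other smoothing kernels, and note that it is limited to $p=2$. The principle that bounded subsets of a suitable Hilbert space of functions are Donsker is much older; see \citet{marcus1985}.

For general $p$, two works are closest to ours. \citet{zhang2021} use feature maps of the same shape as $\Phi$, a Gaussian times a weight. They bound the $p$th power of $\GWp$ by the associated discrepancy, which gives the rate $n^{-1/(2p)}$. \citet{wang2026} works in a Hilbert space of smoothed densities for all $p>1$, in order to study the more general adapted distance. That argument uses Poincar\'e inequalities for the smoothed law and the continuity equation. It covers compactly supported laws and two unbounded classes, which do not include all laws allowed here. Writing a Gaussian as a convolution square is a standard device. Our point is that it gives a Hilbert space representation for every $p$ with no loss in the tail condition.

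Bounds on $\Wp$ by a dual Sobolev norm are due to \citet{dolbeault2009}, \citet{peyre2018}, and \citet{ledoux2019}; see \citet{bobkov2025} for general convex costs. The first two work with paths of measures. Ledoux, like us, starts from Kantorovich duality, but then differentiates along the Hopf--Lax semigroup. The two properties of potentials that we use instead are classical \citep{gangbo1996,santambrogio2015}. We do not know a reference that combines them in this way, although the combination may be folklore. The Jensen bound on the smoothed density and the centering of $\mu$ are taken from \citet{nietert2021}.

\section{Preliminaries}

\subsection{Notation}

Throughout, $d\ge1$, $\sigma>0$, and $1<p<\infty$ are fixed, and $1/p+1/q=1$. The set of Borel probability measures on $\R^d$ is $\cP$, and $\mu(f)=\int f\dd\mu$. The density of $\Gauss$ is $\varphi_\sigma$. We write $\|\cdot\|_r$ for the $L^r$ norm with respect to Lebesgue measure, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2=L^2(\R^d)$, and $C_0^\infty$ for the smooth functions with compact support. For a set $\cF$, the bounded real functions on $\cF$ form the space $\ell^\infty(\cF)$, with supremum norm $\|\cdot\|_{\infty,\cF}$.

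\subsection{Background}

\paragraph{Transport Costs and Kantorovich Duality.}
For $\rho_0,\rho_1\in\cP$ and a continuous cost $c:\R^d\times\R^d\to[0,\infty)$, let $\mathsf T_c\in[0,\infty]$ be the infimum of $\int c\dd\pi$ over couplings $\pi$ of $\rho_0$ and $\rho_1$. The cost $|x-y|^p$ gives $\Wp(\rho_0,\rho_1)^p$. By Theorems~4.1 and~5.10 of \citet{villani2009}, the infimum is attained and
\begin{equation}\label{eq:duality}
\mathsf T_c=\sup\big\{\rho_0(f)+\rho_1(g):\ f,g\text{ bounded continuous},\ f(x)+g(y)\le c(x,y)\text{ for all }x,y\big\}.
\end{equation}
If $c$ is bounded and Lipschitz, the supremum is attained by bounded Lipschitz $f$ and $g$. Indeed, Theorem~5.10(iii) there gives an optimal pair of $c$-transforms, and these inherit both properties from $c$.

\paragraph{Smooth Sobolev IPM.}
Let $\cF=\{f\in C_0^\infty:\|\nabla f\|_{L^q(\Gauss)}\le1\}$. Following \citet{nietert2021}, for $\mu,\nu\in\cP$ we set
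\[
\Gds(\mu,\nu)=\sup_{f\in\cF}\,(\mu*\Gauss-\nu*\Gauss)(f)=\sup_{f\in\cF}\,\big|(\mu-\nu)(f*\varphi_\sigma)\big|.
\]
The two expressions agree because $\varphi_\sigma$ is even and $\cF=-\cF$.

\paragraph{CLT in Hilbert Space.}
Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ in a separable Hilbert space, with $\E\|\xi\|^2<\infty$, and let $S_n=n^{-1/2}\sum_{i=1}^n(\xi_i-\E\xi)$. Expanding the square gives $\E\|S_n\|^2\le\E\|\xi\|^2$. The CLT states that $S_n$ converges in distribution to a centered Gaussian element $Z$ with the covariance of $\xi$ \citep[Section~1.8]{vw1996}. It follows from the finite-dimensional CLT, since the mean square of $S_n$ outside the first $j$ coordinates of an orthonormal basis is independent of $n$ and tends to zero with $j$.

\section{Comparison with Smooth Sobolev IPM}\label{sec:comparison}

We begin with the deterministic inequality that reduces the transport problem to a linear one. All proofs are in the appendix.

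\begin{theorem}[Comparison between $\GWp$ and $\Gds$]\label{thm:comparison}
Let $X\sim\mu$ have mean zero and finite second moment. For every $\nu\in\cP$,
\[
\GWp(\mu,\nu)\le p\,e^{\E|X|^2/(2q\sigma^2)}\,\Gds(\mu,\nu).
\]
\end{theorem}

The second moment assumption only excludes the case of an infinite prefactor. The proof takes an optimal potential as the test function. We truncate the cost first, so that the potential is bounded and Lipschitz and no moment of $\nu$ is needed.

\section{Empirical Approximations}\label{sec:empirical}

Let $X,X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, and let $\hat\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. The hypothesis of the next theorem is that of \citet{nietert2021}.

\begin{theorem}[Limit distribution for empirical $\Gds$]\label{thm:limit}
Assume that, for some $\theta_0>p-1$,
\begin{equation}\label{eq:tail}
\int_0^\infty e^{\theta_0r^2/(2\sigma^2)}\sqrt{\Prob(|X|>r)}\dd r<\infty.
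\end{equation}
Then the process $\big(\sqrt n(\hat\mu_n-\mu)(f*\varphi_\sigma)\big)_{f\in\cF}$ converges in distribution in $\ell^\infty(\cF)$ to a tight centered Gaussian process $G$ with
\[
\Cov\big(G(f),G(g)\big)=\Cov\big(f*\varphi_\sigma(X),\,g*\varphi_\sigma(X)\big).
\]
In particular, $\sqrt n\,\Gds(\hat\mu_n,\mu)\stackrel{d}{\to}\|G\|_{\infty,\cF}$.
\end{theorem}

\begin{corollary}[Fast rate]\label{cor:rate}
If \eqref{eq:tail} holds for some $\theta_0>p-1$, then
\[
\sqrt n\,\E\big[\Gds(\hat\mu_n,\mu)\big]\to\E\|G\|_{\infty,\cF}<\infty
\qquad\text{and}\qquad
\E\big[\GWp(\hat\mu_n,\mu)\big]=O(n^{-1/2}).
\]
\end{corollary}

Both statements come from one representation of the smoothed test functions. Define
\[
k=\varphi_{\sigma/\sqrt2},\qquad w_s(x)=e^{|x|^2/(2s\sigma^2)}\quad(s>0),
\]
and note that $k*k=\varphi_\sigma$.

\begin{lemma}[Hilbert space representation]\label{lem:hilbert}
Fix $\theta>p-1$ and let $s=1/\theta+1/2$. For $x\in\R^d$ and $f\in\cF$, set
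\[
\Phi_x(y)=k(x-y)\,w_s(y),\qquad h_f(y)=\frac{f*k(y)-f*k(0)}{w_s(y)}.
\]
The map $x\mapsto\Phi_x$ is continuous into $L^2$, and there are finite constants $A,M$, depending only on $d,p,\sigma,\theta$, such that
\[
\|\Phi_x\|_2=A\,e^{\theta|x|^2/(2\sigma^2)},\qquad
\|h_f\|_2\le M,\qquad
f*\varphi_\sigma(x)=f*k(0)+\langle h_f,\Phi_x\rangle.
\]
\end{lemma}

The proof tracks the index of the weight. The constraint $f\in\cF$ is an $L^q$ bound on $\nabla f/w_q$, and a convolution with $k$ lowers the index by exactly $1/2$, in whichever $L^r$ norm it is measured. The first convolution therefore bounds $\nabla(f*k)$ pointwise by a multiple of $w_{q-1/2}$. From then on $p$ matters only through this growth rate, so we are free to estimate the second convolution in $L^2$. The final index is $q-1=1/(p-1)$, which accounts for the threshold $\theta>p-1$.

\begin{remark}[Constants]\label{rem:constants}
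If $\mu$ has mean zero and $\theta>p-1$, the proofs give, for every $n\ge1$,
\begin{equation}\label{eq:explicit}
\E\big[\GWp(\hat\mu_n,\mu)^2\big]\le\frac{(pAM)^2}{n}\,e^{\E|X|^2/(q\sigma^2)}\,\E\big[e^{\theta|X|^2/\sigma^2}\big].
\end{equation}
One can take $(AM)^2=\frac{d\sigma^2}{2\epsilon}\big(\frac{\theta+2}{\epsilon}\big)^{d/2}$, where $\epsilon=\frac{4(\theta-p+1)}{(\theta+2)(p+1)}$.
\end{remark}

\section{Conclusions and Future Directions}

For every $p>1$, the smoothed Sobolev empirical process is a bounded linear image of a normalized i.i.d.\ sum in $L^2$. One Kantorovich potential then transfers its rate to $\GWp$.

The argument keeps the tail condition of \citet{nietert2021} and does not improve it. For $p=2$, \citet{block2022} obtain the parametric rate for $\mathsf W_2^{(\sigma)}$ under a weaker condition, with a sharp threshold. It would be interesting to know whether a version of Lemma~\ref{lem:hilbert} with reference measure $\mu*\Gauss$ in place of $\Gauss$ gives the sharp threshold for all $p$.

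\begin{thebibliography}{99}\small

\bibitem[Block et~al.(2022)]{block2022}
A.~Block, Z.~Jia, Y.~Polyanskiy, and A.~Rakhlin. Rate of convergence of the smoothed empirical Wasserstein distance. arXiv:2205.02128, 2022.

\bibitem[Bobkov and G\"otze(2025)]{bobkov2025}
S.~Bobkov and F.~G\"otze. Energy bounds for Kantorovich transport distances with convex cost functions. arXiv:2512.18324, 2025.

\bibitem[Dolbeault et~al.(2009)]{dolbeault2009}
J.~Dolbeault, B.~Nazaret, and G.~Savar\'e. A new class of transport distances between measures. \emph{Calc. Var. Partial Differential Equations}, 34:193--231, 2009.

\bibitem[Fournier and Guillin(2015)]{fournier2015}
N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem[Gangbo and McCann(1996)]{gangbo1996}
W.~Gangbo and R.~J. McCann. The geometry of optimal transportation. \emph{Acta Math.}, 177:113--161, 1996.

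\bibitem[Goldfeld et~al.(2020a)]{goldfeld2020conv}
Z.~Goldfeld, K.~Greenewald, J.~Niles-Weed, and Y.~Polyanskiy. Convergence of smoothed empirical measures with applications to entropy estimation. \emph{IEEE Trans. Inform. Theory}, 66(7), 2020a.

\bibitem[Goldfeld et~al.(2020b)]{goldfeld2020asym}
Z.~Goldfeld, K.~Greenewald, and K.~Kato. Asymptotic guarantees for generative modeling based on the smooth Wasserstein distance. In \emph{NeurIPS}, 2020b.

\bibitem[Goldfeld et~al.(2022)]{gkrs2022}
Z.~Goldfeld, K.~Kato, G.~Rioux, and R.~Sadhu. Statistical inference with regularized optimal transport. arXiv:2205.04283, 2022.

\bibitem[Goldfeld et~al.(2024)]{gknr2024}
Z.~Goldfeld, K.~Kato, S.~Nietert, and G.~Rioux. Limit distribution theory for smooth $p$-Wasserstein distances. \emph{Ann. Appl. Probab.}, 34(2), 2024. arXiv:2203.00159.

\bibitem[Ledoux(2019)]{ledoux2019}
M.~Ledoux. On optimal matching of Gaussian samples. \emph{J. Math. Sci.}, 238:495--522, 2019.

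\bibitem[Marcus(1985)]{marcus1985}
D.~J. Marcus. Relationships between Donsker classes and Sobolev spaces. \emph{Z. Wahrsch. Verw. Gebiete}, 69:323--330, 1985.

\bibitem[Nietert et~al.(2021)]{nietert2021}
S.~Nietert, Z.~Goldfeld, and K.~Kato. Smooth $p$-Wasserstein distance: structure, empirical approximation, and statistical applications. In \emph{ICML}, 2021. arXiv:2101.04039.

\bibitem[Peyre(2018)]{peyre2018}
R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.}, 24(4):1489--1501, 2018.

\bibitem[Santambrogio(2015)]{santambrogio2015}
F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem[van~der Vaart(1996)]{vaart1996}
A.~W. van~der Vaart. New Donsker classes. \emph{Ann. Probab.}, 24(4):2128--2140, 1996.

\bibitem[van~der Vaart and Wellner(1996)]{vw1996}
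A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[Villani(2009)]{villani2009}
C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[Wang(2026)]{wang2026}
X.~Wang. Limit distributions and bootstrap for smooth adapted Wasserstein distances. arXiv:2611.28468, 2026.

\bibitem[Zhang et~al.(2021)]{zhang2021}
Y.~Zhang, X.~Cheng, and G.~Reeves. Convergence of Gaussian-smoothed optimal transport distance with sub-gamma distributions and dependent samples. In \emph{AISTATS}, 2021. arXiv:2103.00394.

\end{thebibliography}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Proofs for Section~\ref{sec:comparison}}

\subsection{Proof of Theorem~\ref{thm:comparison}}

Let $\rho_0=\mu*\Gauss$, $\rho_1=\nu*\Gauss$, and $D=e^{\E|X|^2/(2q\sigma^2)}\Gds(\mu,\nu)$. We may assume $D<\infty$. Since $\E X=0$, Jensen's inequality bounds the density of $\rho_0$ from below:
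\[
\E\,\varphi_\sigma(y-X)=\varphi_\sigma(y)\,\E\,e^{(2y\cdot X-|X|^2)/(2\sigma^2)}\ge\varphi_\sigma(y)\,e^{-\E|X|^2/(2\sigma^2)}.
\]
By the definition of $\Gds$, every $f\in C_0^\infty$ therefore satisfies
\begin{equation}\label{eq:test}
(\rho_0-\rho_1)(f)\le D\,\|\nabla f\|_{L^q(\rho_0)}.
\end{equation}
The same holds for bounded Lipschitz $f$. Indeed, mollifying and cutting off gives $f_j\in C_0^\infty$ with $f_j\to f$ everywhere and $\nabla f_j\to\nabla f$ almost everywhere, both boundedly. Since $\rho_0$ has a density, dominated convergence applies.

Fix $R>0$, let $m(x,y)=\min\{|x-y|,R\}$, and consider the bounded Lipschitz cost $c=m^p$. Write $\mathsf T_R$ for its transport cost. Take an optimal coupling $\pi$ and a bounded Lipschitz pair $(f,g)$ that is optimal in \eqref{eq:duality}. Since $c(x,x)=0$, we have $g\le-f$, and so
\begin{equation}\label{eq:value}
\mathsf T_R=\rho_0(f)+\rho_1(g)\le(\rho_0-\rho_1)(f).
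\end{equation}
The nonnegative function $c(x,y)-f(x)-g(y)$ has $\pi$-integral zero, so it vanishes at $\pi$-almost every $(x,y)$. At such a point, for all $z\in\R^d$,
\[
f(x+z)-f(x)\le c(x+z,y)-c(x,y)\le\big(m(x,y)+|z|\big)^p-m(x,y)^p.
\]
By Rademacher's theorem, $f$ is differentiable $\rho_0$-almost everywhere. Letting $z\to0$ gives $|\nabla f(x)|\le p\,m(x,y)^{p-1}$ for $\pi$-almost every $(x,y)$. Since $(p-1)q=p$, integration against $\pi$ yields
\begin{equation}\label{eq:gradient}
\|\nabla f\|_{L^q(\rho_0)}\le p\,\mathsf T_R^{1/q}.
\end{equation}
Together, \eqref{eq:test}--\eqref{eq:gradient} give $\mathsf T_R\le pD\,\mathsf T_R^{1/q}$. As $\mathsf T_R$ is finite, $\mathsf T_R\le(pD)^p$.

Finally, a bounded pair that is admissible in \eqref{eq:duality} for the cost $|x-y|^p$ is admissible for $\min\{|x-y|,R\}^p$ when $R$ is large. Hence $\Wp(\rho_0,\rho_1)^p\le\sup_R\mathsf T_R\le(pD)^p$. \qed

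\section{Proofs for Section~\ref{sec:empirical}}

\subsection{Proof of Lemma~\ref{lem:hilbert}}

For $t>1/2$, completing the square in $y$ gives
\begin{equation}\label{eq:square}
k(x-y)\,w_t(y)=(\pi\sigma^2)^{-d/2}\,w_{t-1/2}(x)\,\exp\Big(-\frac{2t-1}{2t\sigma^2}\Big|y-\frac{2t}{2t-1}\,x\Big|^2\Big).
\end{equation}
The last factor is a translate of a fixed Gaussian function of $y$. Hence, for each $r\ge1$, there is a finite constant $A_{r,t}$, independent of $x$, with
\begin{equation}\label{eq:norm}
\|k(x-\cdot)\,w_t\|_r=A_{r,t}\,w_{t-1/2}(x).
\end{equation}

Taking $(r,t)=(2,s)$ gives $\|\Phi_x\|_2=A_{2,s}\,w_{1/\theta}(x)$, which is the first claim. Continuity of $x\mapsto\Phi_x$ follows from \eqref{eq:square} and the continuity of translation in $L^2$.

Now let $f\in\cF$, which means that $\|\nabla f/w_q\|_q\le(2\pi\sigma^2)^{d/(2q)}$. By H\"older's inequality and \eqref{eq:norm} with $(r,t)=(p,q)$,
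\[
|\nabla(f*k)(x)|\le\|\nabla f/w_q\|_q\,\|k(x-\cdot)\,w_q\|_p\le B\,w_{q-1/2}(x),
\]
where $B=(2\pi\sigma^2)^{d/(2q)}A_{p,q}$. Integrating along the segment from $0$ to $y$, we obtain
\begin{equation}\label{eq:envelope}
|h_f(y)|\le B\,|y|\,\frac{w_{q-1/2}(y)}{w_s(y)}.
\end{equation}
Since $1/\theta<1/(p-1)=q-1$, we have $s<q-1/2$. The right side of \eqref{eq:envelope} thus has Gaussian decay. It does not depend on $f$, and we take $M$ to be its $L^2$ norm.

For the last claim, the weights cancel, and $\int k=1$ and $k*k=\varphi_\sigma$ give
\[
\langle h_f,\Phi_x\rangle=\int\big(f*k(y)-f*k(0)\big)\,k(x-y)\dd y=f*\varphi_\sigma(x)-f*k(0).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:limit}}

Let $I$ be the integral in \eqref{eq:tail}. Restricting it to $[r-1,r]$ shows that $\Prob(|X|>r)\le I^2e^{-\theta_0(r-1)^2/\sigma^2}$ for $r\ge1$. Fix $\theta\in(p-1,\theta_0)$. Then
\begin{equation}\label{eq:moment}
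\E\,e^{\theta|X-a|^2/\sigma^2}<\infty\qquad\text{for every }a\in\R^d.
\end{equation}
Apply Lemma~\ref{lem:hilbert} with this $\theta$. We have $\E\|\Phi_X\|_2^2=A^2\,\E\,e^{\theta|X|^2/\sigma^2}<\infty$, so the CLT in $L^2$ gives
\[
S_n=\frac1{\sqrt n}\sum_{i=1}^n\big(\Phi_{X_i}-\E\Phi_X\big)\stackrel{d}{\to}Z,
\]
where $Z$ is centered Gaussian with the covariance of $\Phi_X$. Define a linear map $T:L^2\to\ell^\infty(\cF)$ by $(Tu)(f)=\langle h_f,u\rangle$. By the lemma, $\|T\|\le M$ and
\[
(TS_n)(f)=\sqrt n\,(\hat\mu_n-\mu)(f*\varphi_\sigma).
\]
The continuous mapping theorem yields $TS_n\stackrel{d}{\to}G:=TZ$. The process $G$ is centered Gaussian, and it is tight as a continuous image of a random element of $L^2$. Its covariance is $\Cov(\langle h_f,\Phi_X\rangle,\langle h_g,\Phi_X\rangle)$, which is the stated one by the lemma. Taking supremum norms gives the last assertion. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

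In the notation above,
\begin{equation}\label{eq:second}
n\,\E\big[\Gds(\hat\mu_n,\mu)^2\big]=\E\|TS_n\|_{\infty,\cF}^2\le M^2\,\E\|\Phi_X\|_2^2=(AM)^2\,\E\,e^{\theta|X|^2/\sigma^2}.
\end{equation}
Thus $\sqrt n\,\Gds(\hat\mu_n,\mu)$ is uniformly integrable, and its mean converges to $\E\|G\|_{\infty,\cF}<\infty$.

Subtracting $\E X$ from $X$ and from every $X_i$ leaves $\GWp(\hat\mu_n,\mu)$ unchanged. By \eqref{eq:moment}, the right side of \eqref{eq:second} is also finite for the centered law. Theorem~\ref{thm:comparison} with $\nu=\hat\mu_n$ and \eqref{eq:second} now give \eqref{eq:explicit} for that law, and hence the rate. \qed

\subsection{Constants in Remark~\ref{rem:constants}}

These values are not needed above. Integrating \eqref{eq:square} gives
\[
A_{r,t}=(\pi\sigma^2)^{-d/2}\Big(\frac{2t\pi\sigma^2}{r(2t-1)}\Big)^{d/(2r)},
\]
so that $A^2=\big(\frac{\theta+2}{4\pi\sigma^2}\big)^{d/2}$ and $B=2^{d/2}(p+1)^{-d/(2p)}\le2^{d/2}$. Since $\frac1s-\frac1{q-1/2}=\epsilon$, the bound \eqref{eq:envelope} allows the choice
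\[
M^2=2^d\int_{\R^d}|y|^2e^{-\epsilon|y|^2/\sigma^2}\dd y=\frac{d\sigma^2}{2\epsilon}\Big(\frac{4\pi\sigma^2}{\epsilon}\Big)^{d/2}.
\]
Multiplying $A^2$ and $M^2$ gives the stated value.

\end{document}
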